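\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newtheorem{result}{Result}

\begin{document}

\title{Winding of taboo processes: the circular annulus is extremal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A particle diffusing in a bounded region with an obstacle winds around it, at a rate that depends on the shape of the walls. For the taboo process, that is, Brownian motion conditioned never to touch the walls, the winding angle in a circular annulus is known to be Gaussian at long times. This paper proves the Gaussian law for all generalized taboo processes, down to the sweetest one, with no symmetry or smoothness of the walls, and shows that the annulus is the extremal geometry. Among planar domains that avoid a given disk and have a given first Dirichlet eigenvalue, the concentric annulus is the only one with the largest winding variance, at every time, and with the fastest dephasing. For the standard taboo process it also has the heaviest large deviation tails, a property that we show to be false for softer walls. The same bounds are optimal for the winding around an axis in any dimension.
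\end{abstract}

\section{Introduction}

The angle swept by a random path around an obstacle is the simplest measure of entanglement, and it enters models of polymers, of flux lines and of particles in ring-shaped channels. Its law depends strongly on confinement. A free planar Brownian motion winds on the scale $\log t$, with a Cauchy limit~\cite{Spitzer,PitmanYor}. On a ring~\cite{Kundu} or between reflecting walls~\cite{GengIyer,Wen}, the scale is $\sqrt t$ and the limit is Gaussian. Walls that repel the particle before contact are described by the taboo processes of Knight~\cite{Knight} and Pinsky~\cite{Pinsky}, whose drift is $\nabla\varphi/\varphi$, where $\varphi$ is the first Dirichlet eigenfunction of the domain. Mazzolo~\cite{Mazzolo} multiplied this drift by a parameter $\alpha$ that sets the stiffness of the walls. He found that an interval confines the particle exactly when $\alpha\ge1/2$, the value $1/2$ defining the sweetest taboo process. In a circular annulus, he showed that the angle is asymptotically Gaussian, with a variance per unit time equal to the stationary mean of $1/r^2$.

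That calculation uses rotation invariance, which makes the angle a martingale and the radius a Markov process. Both properties are lost in other domains. For compact manifolds with smooth boundary, Geng and Iyer~\cite{GengIyer} obtained Gaussian asymptotics for the Dirichlet heat kernel on abelian covers, which amount to a local limit theorem for the winding when $\alpha=1$. Their variance is expressed through an auxiliary boundary value problem. To our knowledge, no sharp geometric bound on it is known, for any $\alpha$.

The purpose of this article is to determine how fast a taboo process can wind. Two quantities must be fixed. One is the radius $a$ of a disk, centered at the origin, that the domain $\D$ avoids. The other is the first Dirichlet eigenvalue $\lambda$, which measures the cost of the conditioning, since a free particle survives in $\D$ with a probability of order $e^{-\lambda t/2}$. Let $\A$ be the concentric annulus with the same $a$ and $\lambda$. Our main result is that, for every $\alpha\ge1/2$, the stationary winding angle $\theta_t$ satisfies
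\begin{equation}\label{intro}
\E_{\D}\left[\theta_t^2\right]\le \E_{\A}\left[\theta_t^2\right]\qquad\text{for all } t>0,
\end{equation}
with equality only if $\D=\A$, and that the variances of the Gaussian limits are ordered in the same way. Thus the variance computed in~\cite{Mazzolo} is the optimal upper bound over all geometries. We prove corresponding sharp inequalities for the dephasing rate of $e^{i\nu\theta_t}$ and, when $\alpha=1$, for the whole large deviation function.

Several ingredients have a history. The Gaussian limit is obtained by known methods for reversible processes~\cite{KV,DFGW,LyonsZheng}; the new part of the article is the comparison with the annulus. Comparing two domains with the same first eigenvalue is the strategy of Chiti~\cite{Chiti} and of Ashbaugh and Benguria~\cite{AB}. Their rearrangements do not keep track of a hole, and we use circular means instead, in the manner of the convexity theorems of Hardy and Riesz~\cite{Hardy,Riesz}. Spherical averages of $\varphi^2$ were recently used by Li, Tang and Zhang~\cite{LTZ} to bound Dirichlet gaps. The closest inequalities that we know are those of Colbois, Provenzano and Savo~\cite{CPS} and of Ghosh and Kachmar~\cite{GK} for Aharonov--Bohm eigenvalues, which hold at fixed area and for a reflecting outer wall. We use the same kind of trial function as they do in section~\ref{sec_dephasing}.

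Section~\ref{sec_general} constructs the generalized taboo process in a general domain and proves the Gaussian law. The comparison with the annulus occupies section~\ref{sec_2D}, and section~\ref{sec_nD} extends it to higher dimensions. Section~\ref{sec_conclusion} lists what remains open. Three technical points are treated in the appendices.

\section{Taboo processes}\label{sec_general}

\subsection{General setting}

Let $\D\subset\R^n$, $n\ge2$, be a bounded connected open set whose boundary points are all regular for the Dirichlet problem. In the plane, it is enough that no component of the complement be a single point. This assumption serves only to make the Dirichlet eigenfunctions continuous when they are extended by zero, as they always will be. We write
\begin{equation}
-\Delta\varphi=\lambda\varphi\ \text{ in }\D,\qquad \varphi>0\ \text{ in }\D,\qquad \varphi=0\ \text{ on }\partial\D,\qquad \max\varphi=1 .
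\end{equation}
The eigenvalue used in~\cite{Mazzolo} is $\lambda/2$. For $\alpha>0$, the generalized taboo process solves
\begin{equation}\label{SDE}
dX_t=\alpha\,\frac{\nabla\varphi(X_t)}{\varphi(X_t)}\,dt+dW_t
\end{equation}
up to its exit time from $\D$, where $W_t$ is a standard Brownian motion. Its generator is
\begin{equation}
\Lg g=\frac{1}{2\Psi}\,\mathrm{div}\left(\Psi\nabla g\right),\qquad \Psi=\frac{\varphi^{2\alpha}}{\int_\D\varphi^{2\alpha}\,dx},
\end{equation}
and we set $\av{F}=\int_\D F\,\Psi\,dx$.

Let $(r,\theta)$ be the polar coordinates of $(x_1,x_2)$. We assume throughout that
\begin{equation}
r>a>0\quad\text{on }\D .
\end{equation}
The field $\omega=\nabla\theta$ is then smooth, single-valued and curl-free, with $|\omega|=1/r$. The winding angle $\theta_t=\int_0^t\omega\circ dX$ is the continuous variation of $\theta$ along the path, so that $\theta_0=0$.

\subsection{Boundary behavior and invariant density}

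A direct calculation gives
\begin{equation}
\Lg(-\log\varphi)=\frac\lambda2-\left(\alpha-\frac12\right)|\nabla\log\varphi|^2 .
\end{equation}
Suppose that $\alpha\ge1/2$. The right-hand side is then at most $\lambda/2$. By Ito's formula, the process started at $x$ leaves the compact set $\{\varphi\ge\epsilon\}$ before time $t$ with probability at most $(\lambda t/2-\log\varphi(x))/\log(1/\epsilon)$, which tends to zero with $\epsilon$. The process therefore stays in $\D$ forever. Since $\Lg$ is symmetric with respect to $\Psi$, this density is invariant and reversible. Since the transition density is positive, the process is ergodic.

If $\alpha<1/2$, the bounded function $V=\varphi^{1-2\alpha}$ satisfies $\Lg V=-\frac12(1-2\alpha)\lambda V$. If the process were confined, the mean of $V(X_t)$ would decay exponentially, contradicting the invariance of $\Psi$. The sweetest value is thus $\alpha=1/2$ in every domain. From now on $\alpha\ge1/2$, and $\E$ and $\Prob$ refer to the stationary process.

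We will also need cutoff functions. Let $\chi_\epsilon$ be $\log(\varphi/\epsilon^2)/\log(1/\epsilon)$, truncated to the interval $[0,1]$. It is Lipschitz, has compact support in $\D$, and tends to $1$ as $\epsilon\to0$. Testing the eigenvalue equation against $\chi_\epsilon$ gives $\log(1/\epsilon)\int\varphi|\nabla\chi_\epsilon|^2dx=\lambda\int\varphi\chi_\epsilon\,dx$. As $\varphi^{2\alpha}\le\varphi$, it follows that
\begin{equation}\label{cutoff}
\av{|\nabla\chi_\epsilon|^2}\longrightarrow0 .
\end{equation}
Hence every bounded Lipschitz function $g$ is a limit of functions of $C_c^\infty(\D)$ for the norm $\av{|g|^2+|\nabla g|^2}^{1/2}$, and may be used as a trial function.

\subsection{Gaussian behavior of the angle}

For a smooth curl-free field $\eta$ on $\D$, let $J_t^\eta=\int_0^t\eta\circ dX$. A time reversal argument, recalled in appendix~\ref{app_reversal}, gives
\begin{equation}\label{LZ}
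\E\left[(J_T^\eta)^2\right]\le T\av{|\eta|^2},\qquad \E\Big[\sup_{t\le T}(J_t^\eta)^2\Big]\le 7\,T\av{|\eta|^2}.
\end{equation}
Define
\begin{equation}\label{sigma}
\sigma^2=\inf_{h\in C_c^\infty(\D)}\av{|\omega+\nabla h|^2}.
\end{equation}
Along a minimizing sequence, $\omega+\nabla h_j$ converges in $L^2(\Psi)$ to a field $\xi$ that is orthogonal to every $\nabla h$. Thus $\xi$ is curl-free and $\mathrm{div}(\Psi\xi)=0$, so that $\xi$ is smooth by elliptic regularity. Ito's formula shows that $N_t=J_t^\xi=\int_0^t\xi(X_s)\cdot dW_s$ is a martingale. By the ergodic theorem, its quadratic variation divided by $t$ tends almost surely to $\av{|\xi|^2}=\sigma^2$. Moreover,
\begin{equation}
\theta_t-N_t=J_t^{\,\omega+\nabla h_j-\xi}-h_j(X_t)+h_j(X_0).
\end{equation}
Each $h_j$ is bounded. Applying Eq.(\ref{LZ}), and letting first $T$ and then $j$ go to infinity, we obtain
\begin{equation}\label{remainder}
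\frac1T\,\E\Big[\sup_{t\le T}(\theta_t-N_t)^2\Big]\longrightarrow0 .
\end{equation}
Since $N_t$ is a Brownian motion evaluated at its quadratic variation~\cite{RY}, the rescaled angle converges in law to a Brownian motion of variance $\sigma^2$. For a process started at a fixed point, the law of $X_1$ is absolutely continuous with respect to $\Psi$. The ergodic theorem, and the convergence in probability implied by Eq.(\ref{remainder}), then remain valid, and the limit is the same.

Finally, $\xi-\omega$ is a local $L^2$ limit of gradients on a connected set, hence the gradient of a single-valued function. So $\xi$ and $\omega$ have the same integral along every loop, and $\xi\ne0$ if some loop of $\D$ has nonzero winding. If there is no such loop, $\theta$ is single-valued on $\D$, the family $(\theta_t)$ is tight under $\Prob$, and $\sigma=0$. We have proved the following.

\begin{result}\label{res_CLT}
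Let $\alpha\ge1/2$. For any starting point, $(\theta_{Tt}/\sqrt T)_{t\ge0}$ converges in law as $T\to\infty$ to $\sigma$ times a standard Brownian motion, where $\sigma^2$ is given by Eq.(\ref{sigma}). Also $\E[\theta_t^2]/t\to\sigma^2$, and $\sigma>0$ if and only if $\D$ contains a loop with nonzero winding.
\end{result}

\section{Two dimensional taboo processes}\label{sec_2D}

In this section $n=2$. Let $\A=\{a<r<b\}$ be the annulus whose first eigenvalue is also $\lambda$. Up to a constant, its eigenfunction is
\begin{equation}\label{phiA}
\varphi_\A(r)=J_0(\sqrt\lambda\,a)\,Y_0(\sqrt\lambda\,r)-Y_0(\sqrt\lambda\,a)\,J_0(\sqrt\lambda\,r),
\end{equation}
and $b$ is the first zero of this function beyond $a$. The subscript $\A$ marks quantities attached to the annulus, with the same $\alpha$. In the annulus, $d\theta_t=dW_t^\theta/r_t$, where $W^\theta$ is a Brownian motion independent of the radius~\cite{Mazzolo}. Therefore
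\begin{equation}\label{sigmaA}
\E_\A\left[\theta_t^2\right]=\sigma_\A^2\,t,\qquad \sigma_\A^2=\av{r^{-2}}_\A=\frac{\int_a^b\varphi_\A^{2\alpha}\,r^{-1}\,dr}{\int_a^b\varphi_\A^{2\alpha}\,r\,dr}.
\end{equation}

\subsection{Invariant density}\label{sec_density}

We first show that the particle lives farther from the origin in $\D$ than in $\A$. For later use, we include a potential. Given $\kappa\in\R$, let $\mu(\kappa)$ be the lowest Dirichlet eigenvalue of $-\Delta-\kappa/r^2$ in $\D$, and let $u$ be its positive eigenfunction. Define $\mu_\A(\kappa)$ and the radial function $u_\A$ in the same way. In this subsection we assume that
\begin{equation}\label{hyp}
\mu(\kappa)\le\mu_\A(\kappa).
\end{equation}
This is true for $\kappa=0$, where $u=\varphi$. Put $q=\mu_\A(\kappa)+\kappa/r^2$, so that $\Delta u_\A+qu_\A=0$ in $\A$.

Let $\eta\ge0$ be smooth with compact support in $\{r>a\}$. We test the equation for $u$ against $\eta\min(u/\epsilon,1)$, drop the nonnegative term $\epsilon^{-1}\int_{\{u<\epsilon\}}\eta|\nabla u|^2dx$, and let $\epsilon\to0$. Together with Eq.(\ref{hyp}), this gives $\int\nabla u\cdot\nabla\eta\,dx\le\int qu\eta\,dx$, that is,
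\begin{equation}\label{sub}
\Delta u+qu\ge0\quad\text{weakly in }\{r>a\}.
\end{equation}

Fix $p\ge1$, with conjugate exponent $p'$, and introduce the circular mean
\begin{equation}
f(r)=\left(\int_0^{2\pi}u(r,\vartheta)^p\,d\vartheta\right)^{1/p}.
\end{equation}
For a bounded $2\pi$-periodic function $h\ge0$ with $\|h\|_{p'}\le1$, let
\begin{equation}\label{conv}
u_h(r,\theta)=\int_0^{2\pi}u(r,\theta+\vartheta)\,h(\vartheta)\,d\vartheta .
\end{equation}
This function is continuous, belongs to $H^1(\R^2)$ and vanishes for $r=a$. It is a positive superposition of rotations of $u$, so it satisfies Eq.(\ref{sub}). H\"older's inequality gives $u_h\le f(r)$. At any prescribed point with $f(r)>0$, equality is reached by choosing $h(\vartheta)=(u(r,\theta+\vartheta)/f(r))^{p-1}$.

Now take $c\in(a,b)$ and consider, in the smaller annulus $\{a<r<c\}$, the function
\begin{equation}
U=u_h-\frac{f(c)}{u_\A(c)}\,u_\A .
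\end{equation}
It satisfies Eq.(\ref{sub}) and is nonpositive on both boundary circles. Testing against its positive part $U^+$ gives
\begin{equation}
\int\left(|\nabla U^+|^2-q\,(U^+)^2\right)dx\le0 .
\end{equation}
The lowest Dirichlet eigenvalue of $-\Delta-q$ is zero in $\A$, so it is strictly positive in the smaller annulus. Hence $U^+=0$. Taking the supremum over $h$, we get $f(r)/u_\A(r)\le f(c)/u_\A(c)$ for $a<r<c$. In other words,
\begin{equation}\label{monotone}
f/u_\A\ \text{ is nondecreasing on }(a,b).
\end{equation}

Let $\rho$ and $\rho_\A$ be the probability measures proportional to $u^p\,dx$ and $u_\A^p\,dx$, and let $m=\rho(r\ge b)$. By Eq.(\ref{monotone}), on $(a,b)$ the law of $r$ under $\rho$ has a nondecreasing density $w$ with respect to its law under $\rho_\A$, and $\int w\,d\rho_\A=1-m$. As $r^{-2}$ is decreasing, Chebyshev's integral inequality gives $\int r^{-2}w\,d\rho_\A\le(1-m)\int r^{-2}d\rho_\A$. The region $r\ge b$ contributes at most $m/b^2$, so that
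\begin{equation}\label{key}
\int\frac{d\rho}{r^2}\le\int\frac{d\rho_\A}{r^2}-m\left(\int\frac{d\rho_\A}{r^2}-\frac1{b^2}\right).
\end{equation}
The quantity in parentheses is positive. If $m=0$, the open set $\D$ is contained in $\A$. By Eq.(\ref{hyp}), $u$ then minimizes the Rayleigh quotient of $\A$. It is thus a multiple of $u_\A$, which is positive on all of $\A$, and $\D=\A$. Consequently,
\begin{equation}\label{strict}
m>0\quad\text{unless}\quad\D=\A .
\end{equation}

For $\kappa=0$ and $p=2\alpha$, the measure $\rho$ is the stationary law. The condition $p\ge1$ needed for H\"older's inequality is exactly the confinement condition $\alpha\ge1/2$, so the sweetest process is included.

\subsection{Variance of the angle}

Choosing $h=0$ in Eq.(\ref{sigma}) gives $\sigma^2\le\av{r^{-2}}$. Choosing $\eta=\omega$ in Eq.(\ref{LZ}) gives $\E[\theta_t^2]\le t\av{r^{-2}}$, and $\E[\theta_t]=0$ by reversibility. Combining these bounds with Eqs.(\ref{sigmaA}), (\ref{key}) and (\ref{strict}), we reach the main result, which is a quantitative form of Eq.(\ref{intro}).

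\begin{result}\label{res_variance}
Let $\alpha\ge1/2$, and let $m$ be the stationary probability that the particle in $\D$ is at distance at least $b$ from the origin. Then, for every $t>0$,
\begin{equation}
\max\left(\sigma^2,\ \frac{\E[\theta_t^2]}{t}\right)\le\sigma_\A^2-m\left(\sigma_\A^2-\frac1{b^2}\right).
\end{equation}
In particular $\sigma^2\le\sigma_\A^2$ and $\E[\theta_t^2]\le\E_\A[\theta_t^2]$. Both inequalities are strict unless $\D=\A$.
\end{result}

The hole may have any shape, and $\D$ may have other holes. Moving the origin inside the hole changes $\theta$ by a single-valued function and leaves $\sigma$ unchanged. For the bound on $\sigma$, one may therefore take for $a$ the radius of the largest disk contained in the hole.

\subsection{Rate of dephasing}\label{sec_dephasing}

Consider next the Fourier modes of the angle. For $\nu\in\R$, let
\begin{equation}\label{Gamma}
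\Gamma(\nu)=\inf_{g\in C_c^\infty(\D;\mathbb C)}\frac{\av{|\nabla g+i\nu g\,\omega|^2}}{2\av{|g|^2}} .
\end{equation}
We show in appendix~\ref{app_generating} that the operator $g\mapsto\E_x[e^{i\nu\theta_t}g(X_t)]$ has norm exactly $e^{-\Gamma(\nu)t}$ on $L^2(\Psi)$. Thus $\Gamma(\nu)$ is the rate at which the phase $e^{i\nu\theta_t}$ is lost. Replacing $g$ by $\bar g$ or by $e^{i\theta}g$ shows that $\Gamma$ is even and has period $1$, and $\Gamma(0)=0$ by Eq.(\ref{cutoff}). We may then assume that $0<\nu\le1/2$.

Let $P(r)=r\varphi_\A(r)^{2\alpha}$, and let $\gamma$ be the minimum of
\begin{equation}\label{radial}
\frac{\int_a^b\left(g'^2+\nu^2g^2/r^2\right)P\,dr}{2\int_a^bg^2P\,dr}
\end{equation}
over real functions $g(r)$, with no boundary condition. Expanding in Fourier series and using $|\nu+j|\ge\nu$ for all integers $j$, we see that $\Gamma_\A(\nu)\ge\gamma$. According to appendix~\ref{app_radial}, the minimizer $g$ is smooth on $[a,b]$, positive on $(a,b]$, and satisfies
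\begin{equation}\label{gprop}
(Pg')'=\left(\frac{\nu^2}{r^2}-2\gamma\right)Pg,\qquad g'\ge0,\qquad 2\gamma>\frac{\nu^2}{b^2}.
\end{equation}
The function $Q=Pgg'$ is nonnegative and vanishes at $a$ and $b$. Its derivative is $Q'=\left(g'^2+(\nu^2/r^2-2\gamma)g^2\right)P$.

We extend $g$ by the constant $g(b)$ for $r\ge b$ and use it as a trial function in $\D$, as Eq.(\ref{cutoff}) allows. With the density $w$ of section~\ref{sec_density}, taken for $\kappa=0$ and $p=2\alpha$, we have
\begin{equation}\label{trial}
\av{|\nabla g+i\nu g\,\omega|^2-2\gamma g^2}=\frac{\int_a^b w\,Q'\,dr}{\int_a^bP\,dr}+g(b)^2\av{\left(\frac{\nu^2}{r^2}-2\gamma\right)\mathbf 1_{r\ge b}} .
\end{equation}
Since $w$ is nonnegative and nondecreasing, it is a positive superposition of indicator functions of intervals $(c,b)$. Each of them contributes $\int_c^bQ'dr=-Q(c)\le0$. Fubini's theorem applies because $|Q'|/P$ is bounded and $wP$ is integrable. The first term in Eq.(\ref{trial}) is therefore nonpositive. By Eq.(\ref{gprop}), the second is strictly negative when $m>0$. Hence $\Gamma(\nu)<\gamma\le\Gamma_\A(\nu)$ unless $\D=\A$.

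\begin{result}\label{res_dephasing}
Let $\alpha\ge1/2$. Then $\Gamma(\nu)\le\Gamma_\A(\nu)$ for every real $\nu$. If $\nu$ is not an integer, equality holds only for $\D=\A$.
\end{result}

When $\alpha=1$, the substitution $g\mapsto g\varphi$ identifies $\lambda+2\Gamma(\nu)$ with the lowest Dirichlet eigenvalue of the Aharonov--Bohm Hamiltonian with flux $\nu$. At fixed $a$ and $\lambda$, the annulus thus maximizes this eigenvalue for every flux.

\subsection{Large deviations}\label{sec_LD}

We now turn to windings of order $t$. Appendix~\ref{app_generating} shows that, for real $k$ and all $t>0$,
\begin{equation}\label{Lambda}
\E\left[e^{k\theta_t}\right]\le e^{t\Lambda(k)},\qquad \Lambda(k)=\sup_{g\in C_c^\infty(\D)}\frac{\av{k^2g^2/r^2-|\nabla g|^2}}{2\av{g^2}} .
\end{equation}
In the annulus this exponent is exact. Indeed, conditioning on the radius gives
\[
\E_\A\left[e^{k\theta_t}\right]=\E_\A\left[\exp\left(\frac{k^2}2\int_0^t\frac{ds}{r_s^2}\right)\right],
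\]
and the Feynman--Kac formula, together with the positivity of the ground state, yields
\begin{equation}\label{exact}
\lim_{t\to\infty}\frac1t\log\E_\A\left[e^{k\theta_t}\right]=\Lambda_\A(k).
\end{equation}

Let $\alpha=1$. The identity $\int|\nabla g|^2\varphi^2dx=\int\left(|\nabla(g\varphi)|^2-\lambda(g\varphi)^2\right)dx$ gives
\begin{equation}\label{Lambdamu}
\Lambda(k)=\frac{\lambda-\mu(k^2)}2,\qquad\Lambda_\A(k)=\frac{\lambda-\mu_\A(k^2)}2 .
\end{equation}
The eigenvalues $\mu(\kappa)$ and $\mu_\A(\kappa)$ are simple and isolated, and $1/r^2$ is bounded. They are therefore analytic in $\kappa$, and first order perturbation theory~\cite{Kato} gives
\begin{equation}
\mu'(\kappa)=-\int\frac{d\rho}{r^2},\qquad\mu_\A'(\kappa)=-\int\frac{d\rho_\A}{r^2},
\end{equation}
where $\rho$ and $\rho_\A$ are the measures of section~\ref{sec_density} with $p=2$.

Suppose that $\D\ne\A$, and put $d(\kappa)=\mu(\kappa)-\mu_\A(\kappa)$. Whenever $d(\kappa)\le0$, the hypothesis (\ref{hyp}) holds, and Eqs.(\ref{key}) and (\ref{strict}) give $d'(\kappa)>0$. Since $d(0)=0$, the function $d$ is positive for small $\kappa>0$. It cannot return to zero, because its derivative at the first return would be nonpositive. Hence $\Lambda(k)<\Lambda_\A(k)$ for all $k\ne0$.

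The function $\Lambda_\A$ is even and analytic, and $\Lambda_\A(k)\ge k^2/(2b^2)$. By Eq.(\ref{exact}) and the G\"artner--Ellis theorem~\cite{DZ}, the exact rate function of $\theta_t/t$ in the annulus is
\begin{equation}
I_\A(v)=\sup_k\left(kv-\Lambda_\A(k)\right).
\end{equation}
For $v>0$ the supremum is attained at some $k>0$. Markov's inequality with this $k$, applied to Eq.(\ref{Lambda}), completes the proof of the following statement.

\begin{result}\label{res_LD}
Let $\alpha=1$. For all $t>0$, $k\in\R$ and $v>0$,
\begin{equation}\label{tails}
\E\left[e^{k\theta_t}\right]\le e^{t\Lambda_\A(k)},\qquad\Prob\left(\theta_t\ge vt\right)\le e^{-tI_\A(v)} .
\end{equation}
Both exponents are exact for the annulus as $t\to\infty$. For any other domain, and for $k\ne0$, they can be replaced by strictly better ones.
\end{result}

\subsection{Large deviations for softer walls}

Results~\ref{res_variance} and~\ref{res_dephasing} hold down to $\alpha=1/2$, but Result~\ref{res_LD} does not. Let $1/2\le\alpha<1$, and suppose that $\D\ne\A$ contains a collar $\{a<r<c_0\}$. An eccentric annulus is an example. Take $c\in(a,\min(b,c_0))$. By boundary regularity and Hopf's lemma, $\psi=\log(\varphi/\varphi_\A)$ is smooth for $a\le r\le c$. Subtracting the equations satisfied by $\log\varphi$ and $\log\varphi_\A$, we get
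\begin{equation}\label{psi}
\Delta\psi+|\nabla\psi|^2+2\,\frac{\varphi_\A'}{\varphi_\A}\,\partial_r\psi=0 .
\end{equation}
Since $\varphi_\A'/\varphi_\A\sim1/(r-a)$, on the circle $r=a$ we have $\partial_r\psi=0$ and
\[
3\,\partial_r^2\psi+\frac{\partial_\theta^2\psi+(\partial_\theta\psi)^2}{a^2}=0 .
\]
With a bar denoting the average over $\theta$, it follows that
\begin{equation}\label{mean}
-\overline{\Delta\psi}=\frac{\overline{(\partial_\theta\psi)^2}}{3a^2}\qquad\text{at }r=a .
\end{equation}
This number is not zero. Otherwise $\varphi$ and a multiple of $\varphi_\A$ would have the same Cauchy data on the circle. By Holmgren's theorem and analyticity, $\varphi$ would be a multiple of the function (\ref{phiA}) throughout $\D$. The connected set $\D$ could then not meet the circle $r=b$, and Eq.(\ref{strict}) would give $\D=\A$. Reducing $c$ if necessary, we may thus assume that $-\overline{\Delta\psi}\ge\delta>0$ for $a\le r\le c$.

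Let $G_t$ be the event that $r_s<c$ for all $s\le t$. In the collar, the drifts of the two processes differ by $\alpha\nabla\psi$. Girsanov's theorem, Ito's formula and Eq.(\ref{psi}) show that on $G_t$, for a common starting point, the law in $\D$ has the density
\begin{equation}
\exp\left(\alpha\psi(X_t)-\alpha\psi(X_0)-\frac{\alpha(1-\alpha)}2\int_0^t\Delta\psi(X_s)\,ds\right)
\end{equation}
with respect to the law in $\A$. On the collar, $\psi$ is bounded and $\Psi/\Psi_\A$ is bounded below by a positive constant. Rotating the whole path preserves the stationary law in $\A$, the event $G_t$ and the angle $\theta_t$. Averaging over rotations and using Jensen's inequality, we find a constant $C>0$ such that
\begin{equation}\label{lower}
\E\left[e^{k\theta_t}\right]\ge C\,e^{\alpha(1-\alpha)\delta t/2}\,\E_\A\left[e^{k\theta_t};G_t\right].
\end{equation}
As in Eq.(\ref{exact}), the last factor grows at a rate $\Lambda_c(k)$ given by the supremum in Eq.(\ref{Lambda}) for the annulus, restricted to functions that vanish for $r\ge c$.

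It remains to see that this restriction costs nothing when $k$ is large. Let $g_k$ be the radial maximizer for $\Lambda_\A(k)$ (appendix~\ref{app_radial}), with $\av{g_k^2}_\A=1$. For any $r_1\in(a,b)$, a fixed trial function supported in $(a,r_1)$ gives
\[
\frac{k^2}{2r_1^2}-C(r_1)\le\Lambda_\A(k)\le\frac{k^2}2\av{g_k^2/r^2}_\A .
\]
So the probability measure $g_k^2\Psi_\A\,dx$ concentrates on $r=a$ as $k\to\infty$. Let $\chi(r)$ be a smooth function equal to $1$ near $a$ and to $0$ for $r\ge c$. Testing the equation for $g_k$ against $\chi^2g_k$, and using $\chi g_k$ as a trial function, we obtain
\begin{equation}
\Lambda_\A(k)-\Lambda_c(k)\le\frac{\av{\chi'^2g_k^2}_\A}{2\av{\chi^2g_k^2}_\A}\longrightarrow0 .
\end{equation}
Together with Eq.(\ref{lower}), this reverses the comparison.

\begin{result}\label{res_soft}
Let $1/2\le\alpha<1$, and let $\D\ne\A$ contain a collar $\{a<r<c_0\}$. Then, for all sufficiently large $k$,
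\begin{equation}
\liminf_{t\to\infty}\frac1t\log\E\left[e^{k\theta_t}\right]>\lim_{t\to\infty}\frac1t\log\E_\A\left[e^{k\theta_t}\right].
\end{equation}
\end{result}

\section{Higher dimensional taboo processes}\label{sec_nD}

Now let $n\ge3$ and write $x=(r,\theta,y)$ with $y\in\R^{n-2}$. The domain avoids a tube of radius $a$, and $\theta_t$ is the winding around its axis. Section~\ref{sec_general} and Eqs.(\ref{Gamma}) and (\ref{Lambda}) do not depend on the dimension. We still compare $\D$ with the \emph{planar} annulus $\A$ of inner radius $a$ and eigenvalue $\lambda$.

The only change in section~\ref{sec_density} is that translations along the axis are added to the rotations:
\begin{equation}
f(r)^p=\iint u(r,\vartheta,y)^p\,d\vartheta\,dy,\qquad u_h(r,\theta,y)=\iint u(r,\theta+\vartheta,y+y')\,h(\vartheta,y')\,d\vartheta\,dy' .
\end{equation}
Here $h\ge0$ is bounded, has bounded support, and satisfies $\|h\|_{p'}\le1$. Again $u_h$ satisfies Eq.(\ref{sub}) and $\sup_hu_h=f$. The function $U^+$ has bounded support in the cylinder $\{a<r<c\}$, and the planar eigenvalue bound, applied at each $y$, gives $U^+=0$. So Eqs.(\ref{monotone}) and (\ref{key}) hold. The case $m=0$ is now impossible, since a bounded subdomain of $\A\times\R^{n-2}$ has $\mu(\kappa)>\mu_\A(\kappa)$. The proofs of Results~\ref{res_variance}, \ref{res_dephasing} and~\ref{res_LD} then apply without change.

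To see that the bounds are optimal, take $\D=\A_\ell\times(-\ell,\ell)^{n-2}$, where $\A_\ell$ is the annulus with inner radius $a$ and eigenvalue $\lambda-(n-2)\pi^2/(4\ell^2)$. This domain has eigenvalue $\lambda$. Its eigenfunction is a product, so the first two coordinates perform the generalized taboo process of $\A_\ell$. As $\ell\to\infty$, the outer radius of $\A_\ell$ tends to $b$, and its variance and exponents tend to those of $\A$.

\begin{result}
In every dimension $n\ge3$, the inequalities of Results~\ref{res_variance}, \ref{res_dephasing} and~\ref{res_LD} hold with the constants of the planar annulus $\A$. These constants cannot be improved. They are not attained by any bounded domain, except in the trivial cases $\nu\in\mathbb Z$ and $k=0$.
\end{result}

\section{Conclusion}\label{sec_conclusion}

The angle of a generalized taboo process is Gaussian at long times in any bounded regular domain that surrounds an obstacle. Once the radius of the obstacle and the first eigenvalue are fixed, the circular annulus winds fastest, in variance and in dephasing, for all $\alpha\ge1/2$. For $\alpha=1$, its rate function also bounds the tails in every other domain at all times. Two questions are not settled here. We do not know whether the large deviation comparison, which is true for $\alpha=1$ and false for $\alpha<1$, holds for $\alpha>1$. Nor do we know whether the disk contained in the hole can be replaced by a disk with the same area, or the same logarithmic capacity, as the hole.

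\appendix

\section{Line integrals and time reversal}\label{app_reversal}

We derive Eq.(\ref{LZ}) from the forward and backward martingale decomposition of Lyons and Zheng~\cite{LyonsZheng}. We may assume that $\av{|\eta|^2}<\infty$. Ito's formula gives
\[
J_t^\eta=M_t+\int_0^tB(X_s)\,ds,\qquad M_t=\int_0^t\eta(X_s)\cdot dW_s,\qquad B=\frac{\mathrm{div}(\Psi\eta)}{2\Psi}.
\]
The time integral is well defined because the path stays in a compact subset of $\D$ up to time $T$. The reversed path $(X_{T-s})_{s\le T}$ has the same law as the original one, and its line integral up to time $s$ is $J^\eta_{T-s}-J^\eta_T$. Hence
\[
J^\eta_{T-s}-J^\eta_T=\widehat M_s+\int_{T-s}^TB(X_{s'})\,ds',
\]
where $\widehat M$ has the law of $M$. Taking $s=T-t$ and $s=T$ eliminates $B$:
\begin{equation}
2J_t^\eta=M_t+\widehat M_{T-t}-\widehat M_T .
\end{equation}
Both $M_T$ and $\widehat M_T$ have second moment $T\av{|\eta|^2}$. The triangle inequality at $t=T$ gives the first bound in Eq.(\ref{LZ}). Doob's inequality gives the second, with the constant $(5/2)^2<7$.

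\section{Generating functions of the angle}\label{app_generating}

Exhaust $\D$ by an increasing sequence of smooth subdomains $\D_j$ with compact closure in $\D$. Their exit times $\tau_j$ tend to infinity. For complex $\zeta$, the operator $\Lg_\zeta=e^{-\zeta\theta}\Lg e^{\zeta\theta}$ has smooth single-valued coefficients on the closure of $\D_j$. By Ito's formula, its Dirichlet semigroup is
\[
T_t^jg(x)=\E_x\left[e^{\zeta\theta_t}g(X_t);\ t<\tau_j\right].
\]
For $g$ in the domain of this Dirichlet operator, integration by parts gives
\begin{equation}\label{form}
-\av{\bar g\,\Lg_\zeta g}=\frac12\av{(\nabla\bar g-\zeta\bar g\,\omega)\cdot(\nabla g+\zeta g\,\omega)} .
\end{equation}

If $\zeta=k$ and $g$ are real, the right-hand side is $\frac12\av{|\nabla g|^2-k^2g^2/r^2}\ge-\Lambda(k)\av{g^2}$. The norm of $T_t^j$ on $L^2(\Psi)$ is therefore at most $e^{t\Lambda(k)}$, and $\E[e^{k\theta_t};t<\tau_j]=\av{T_t^j1}\le e^{t\Lambda(k)}$. Monotone convergence gives Eq.(\ref{Lambda}).

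If $\zeta=i\nu$, the right-hand side of Eq.(\ref{form}) is $\mathcal E(g)=\frac12\av{|\nabla g+i\nu g\,\omega|^2}$. Then $T_t^j$ is self-adjoint, with norm at most $e^{-t\Gamma(\nu)}$. By dominated convergence it tends strongly to $T_tg=\E_x[e^{i\nu\theta_t}g(X_t)]$, which obeys the same bound. Conversely, let $g\in C_c^\infty(\D;\mathbb C)$ satisfy $\av{|g|^2}=1$. For large $j$, Jensen's inequality for its spectral measure gives $\av{\bar g\,T_t^jg}\ge e^{-t\mathcal E(g)}$. Letting $j\to\infty$ and optimizing over $g$, we conclude that the norm of $T_t$ equals $e^{-t\Gamma(\nu)}$.

\section{Radial eigenfunctions in the annulus}\label{app_radial}

For $\kappa\in\R$, consider the minimum $2\gamma$ of $\int_a^b(g'^2-\kappa g^2/r^2)P\,dr$ under the constraint $\int_a^bg^2P\,dr=1$. The weight $P$ is comparable to $((r-a)(b-r))^{2\alpha}$. For such Jacobi weights, the space of functions with $\int_a^b(g'^2+g^2)P\,dr<\infty$ embeds compactly in $L^2(P\,dr)$. Hence there is a minimizer, which we may take nonnegative. It solves
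\begin{equation}\label{ODE}
(Pg')'=-\left(\frac\kappa{r^2}+2\gamma\right)Pg,
\end{equation}
and it is positive on $(a,b)$ by uniqueness for the initial value problem.

The function $\varphi_\A$ is analytic, with simple zeros at $a$ and $b$. Each endpoint is thus a regular singular point of Eq.(\ref{ODE}), with exponents $0$ and $1-2\alpha\le0$. The larger exponent gives an analytic solution $g_1$ that does not vanish at that endpoint. Any independent solution $g_2$ satisfies $(g_2/g_1)'=C/(Pg_1^2)$ with $C\ne0$. It has infinite energy, because $\int dr/P$ diverges when $2\alpha\ge1$. The minimizer is therefore analytic on $[a,b]$, and $Pg'$ vanishes at both ends. For $\kappa=k^2$, this is the function $g_k$ of section~\ref{sec_2D}.

For $\kappa=-\nu^2<0$, which corresponds to Eq.(\ref{radial}), integration gives
\[
P(r)g'(r)=\int_a^r\left(\frac{\nu^2}{s^2}-2\gamma\right)P(s)g(s)\,ds .
\]
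The factor in parentheses is strictly decreasing, and the integral vanishes at $r=b$. This factor must therefore change sign exactly once in $(a,b)$, from positive to negative. It follows that $g'\ge0$ and $2\gamma>\nu^2/b^2$, which proves Eq.(\ref{gprop}).

\end{document}
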